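# Dividing lines in positive logic from indiscernible sequences alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dmitrieva, Gallinaro and Kamsma proved a diagram of implications between the order and tree properties of a positive theory. For thick theories they also proved that OP is equivalent to "IP or SOP₁", and that TP is equivalent to "SOP₁ or TP₂". We give short proofs of all three theorems. Beyond compactness and homogeneity, the only tool is the extraction of an ordinary indiscernible sequence from a long sequence. The proofs also remove the thickness hypothesis and improve SOP₁ to SOP₃ in the first equivalence.

## 1. Introduction

We prove the following theorem. The definitions are those of [DGK] and are recalled in §2.

**Main Theorem.** *Let $T$ be a positive theory and let $k\ge2$.*

**(A)** *The following implications hold for $T$:*
$$\mathrm{SOP}_3\Rightarrow\mathrm{SOP}_2\Rightarrow\mathrm{SOP}_1\Rightarrow 2\text{-}\mathrm{TP}\Rightarrow\mathrm{OP},\qquad \mathrm{SOP}_2\Leftrightarrow\mathrm{TP}_1,$$
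$$2\text{-}\mathrm{TP}_2\Rightarrow k\text{-}\mathrm{TP}_2\Rightarrow k\text{-}\mathrm{TP}\Leftrightarrow2\text{-}\mathrm{TP},\qquad 2\text{-}\mathrm{TP}_2\Rightarrow\mathrm{IP}\Rightarrow\mathrm{OP}.$$

**(B)** *$T$ has OP if and only if it has IP or SOP₁. Equivalently, $T$ is stable if and only if it is NIP and NSOP₁.*

**(C)** *$T$ has TP if and only if it has SOP₁ or TP₂. Equivalently, $T$ is simple if and only if it is NSOP₁ and NTP₂.*

### Previous work

Parts (A), (B) and (C) are Theorems 1.1, 1.4 and 1.5 of [DGK]. There, (B) and (C) assume that $T$ is *thick*, meaning that indiscernibility of sequences is type-definable. Their proofs rest on the Dobrowolski–Kamsma theory of Kim-independence [DK], including its independence theorem.

In full first-order logic, Shelah proved that OP is equivalent to "IP or SOP", and that TP is equivalent to "TP₁ or TP₂" [Sh, II.4.7, III.7.11]. The second proof uses indiscernible trees and was completed by Kim, Kim and Scow [KKS]. Kaplan and Ramsey derived the first-order case of (C) from Kim-independence [KR, §8]. For first-order theories, SOP₁, SOP₂ and SOP₃ are now known to coincide [M, C26]; we do not use this.

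Kamsma [K] proved that $k$-TP₂ implies 2-TP₂ in thick theories, using a modelling theorem for indiscernible arrays. Dobrowolski, Gallinaro and Mennuni [DGM] removed thickness from that modelling theorem.

### What is new

The Main Theorem has four difficult implications. We treat them as follows.

| Implication | Proof in [DGK] | Proof here |
|---|---|---|
| TP ⇒ SOP₁ or TP₂ | Kim-independence, the Kim–Pillay theorems, and the local character criterion for NTP | The first inconsistency along an indiscernible sequence of rows (§3) |
| OP ⇒ IP or SOP₁ | Kim-independence, the Kim–Pillay theorems, and stationarity | One exchange of two blocks in a word (§4) |
| $k$-TP ⇒ 2-TP | Cardinal arithmetic on maximal consistent families of branches | A corollary of §3 |
| 2-TP ⇒ OP | Type counting and local splitting | A corollary of §3 |

The central new argument is the proof of Proposition 2. It needs no independence relation and no indiscernible trees or arrays, so it also simplifies the first-order case of (C).

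To my knowledge, (B) and (C) are new for theories that are not thick. Proposition 4 shows in addition that SOP₁ can be replaced by SOP₃ in (B).

Several devices are borrowed. Building an SOP₁ tree by automorphisms comes from [CR, KR]. Pairing columns to lower $k$ is standard [KKS, C14]; here we do it with a single indiscernible sequence. The exchange in §4 is a block version of Shelah's argument for [Sh, II.4.7]. The relabellings in §5 are essentially those of [DGK].

Sections 3–5 prove all the combinatorial statements. Section 6 gives the classical arguments that translate them into the words "stable" and "simple", so no result of [DGK] is assumed.

## 2. Conventions

Formulas are positive existential, and $|T|$ is the number of formulas. As in [DGK], $T$ has the joint continuation property and we work in an existentially closed monster model. Finitely satisfiable small sets of formulas are realised there. We write $a\equiv_Cb$ if $a$ and $b$ have the same type over $C$; equivalently, some automorphism fixing $C$ pointwise sends $a$ to $b$.

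A *negation* of a formula is a formula contradicting it modulo $T$. We say that $\theta(y)$ *refutes* $\chi(x,y)$ if it is a negation of $\exists x\,\chi(x,y)$. Existential closedness means:

> **(N)** If a formula fails of $a$, then some negation of it holds of $a$. In particular, if $\chi(x,a)$ is inconsistent, then $a$ satisfies a formula refuting $\chi$.

It follows that types are maximal: $\operatorname{tp}(a)\subseteq\operatorname{tp}(b)$ implies $a\equiv b$.

Write $\varphi^n(x;y_1,\dots,y_n)$ for $\bigwedge_i\varphi(x,y_i)$. Given $\psi(y_1,\dots,y_k)$, a *$\psi$-row* is an infinite sequence all of whose increasing $k$-tuples satisfy $\psi$. A *$\varphi$-tree* is a tree of tuples $(d_\eta)$ such that the formulas $\varphi(x,d_\eta)$ along each branch are jointly consistent.

A formula $\varphi(x,y)$ has:

- **OP** if there are a negation $\psi$ of $\varphi$ and $(a_i,b_i)_{i<\omega}$ with $\varphi(a_i,b_j)$ for $i<j$ and $\psi(a_i,b_j)$ for $i\ge j$.
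- **IP** if there are a negation $\psi$ of $\varphi$, $(a_i)_{i<\omega}$ and $(c_\sigma)_{\sigma\in2^\omega}$ with $\varphi(a_i,c_\sigma)$ when $\sigma(i)=1$ and $\psi(a_i,c_\sigma)$ when $\sigma(i)=0$.
- **$k$-TP** if there are $\psi$ refuting $\varphi^k$ and a $\varphi$-tree on $\omega^{<\omega}$ in which the children of every node form a $\psi$-row.
- **$k$-TP₂** if there are $\psi$ refuting $\varphi^k$ and $\psi$-rows $(a_{i,j})_{j<\omega}$, for $i<\omega$, such that every *path* $\{\varphi(x,a_{i,\sigma(i)}):i<\omega\}$, $\sigma\in\omega^\omega$, is consistent.
- **TP₁**, respectively **SOP₂**, if there are $\psi$ refuting $\varphi^2$ and a $\varphi$-tree on $\omega^{<\omega}$, respectively $2^{<\omega}$, with $\psi(d_\mu,d_\eta)$ for all incomparable $\mu,\eta$.
- **SOP₁** if there are $\psi$ refuting $\varphi^2$ and a $\varphi$-tree on $2^{<\omega}$ with $\psi(d_{\mu1},d_\eta)$ whenever $\mu0\preceq\eta$.

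TP and TP₂ mean $k$-TP and $k$-TP₂ for some $k\ge2$. The theory has one of these properties if some formula does. The prefix N denotes failure of a property.

The theory has **SOP₃** if there are formulas $\chi_0,\chi_1$, a formula $\psi(y_1,y_2)$ refuting $\chi_1(x,y_1)\wedge\chi_0(x,y_2)$, and a $\psi$-row $(a_i)_{i<\omega}$ such that
$$\{\chi_0(x,a_i):i<r\}\cup\{\chi_1(x,a_i):i\ge r\}$$
is consistent for every $r$.

Consistency of finitely many formulas is a positive condition on their parameters. So compactness lets us *stretch* witnesses to arbitrary linear orders, to larger arrays, and to taller and wider trees.

We use the following standard consequence of the Erdős–Rado theorem.

**Extraction** [BY, Lemma 1.2]. *Let $(a_i)_{i<\lambda}$ be a sequence of $\kappa$-tuples, with $\lambda\ge\beth_{(2^{|T|+|C|+\kappa})^+}$. There is a $C$-indiscernible sequence $(b_i)_{i<\omega}$ in which every finite increasing tuple has the same type over $C$ as some increasing tuple from $(a_i)$.*

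By compactness and maximality of types, the extracted sequence can be indexed by any infinite linear order.

## 3. The tree property

**Lemma 1.** *Suppose $\varphi$ has $k$-TP with refuting formula $\psi$. For every cardinal $\lambda\ge|T|$ there are $\psi$-rows $R_i=(a_{i,j})_{j<\omega}$, for $i<\lambda$, such that:*

- (a) *the formulas $\varphi(x,a_{i,0})$ are jointly consistent;*
- (b) *$a_{i,j}\equiv_{R_{<i}}a_{i,0}$ for all $i,j$.*

*Proof.* Stretch the tree to height $\lambda$ and branching $(2^\lambda)^+$. Walk up from the root, taking unions at limit stages. At stage $i$ there are at most $2^\lambda$ types over $R_{<i}$, so infinitely many children of the current node have the same type over $R_{<i}$. Let $R_i$ list $\omega$ of them in increasing order, and move to the first. The tuples $a_{i,0}$ lie on one branch. ∎

We now try to leave column $0$, one row at a time. Either this always preserves consistency, which gives TP₂, or the first failure gives SOP₁.

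**Proposition 2.** *If $\varphi$ has $k$-TP, then either $\varphi$ has $k$-TP₂ or some $\varphi^N$ has SOP₁.*

*Proof.* Apply Lemma 1 with large $\lambda$ and extract. Conditions (a) and (b) pass to subsequences and depend only on the types of finitely many rows at a time. So we obtain an indiscernible sequence of $\psi$-rows $(R_i)_{i<\omega}$ satisfying both.

Call a word $u\in\omega^n$ *good* if
$$\{\varphi(x,a_{i,u(i)}):i<n\}\cup\{\varphi(x,a_{i,0}):i\ge n\}$$
is consistent. The empty word is good by (a). If every word is good, the rows witness $k$-TP₂ by compactness.

Otherwise there are a good word $u\in\omega^n$ and $j<\omega$ such that $uj$ is not good. Put $e=(a_{i,u(i)})_{i<n}$. By compactness there is $m\ge1$ such that, for $\chi=\varphi^{n+1+m}$,
$$\chi(x;\,e,\;a_{n,j},\;a_{n+1,0},\dots,a_{n+m,0})\quad\text{is inconsistent.}$$
Cut the rows from $R_n$ onwards into blocks of $m+1$. For $t<\omega$, with $i=n+t(m+1)$, put
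$$b_t=a_{i,0},\qquad b'_t=a_{i,j},\qquad c_t=(a_{i+1,0},\dots,a_{i+m,0}).$$
These tuples have three properties.

1. The set $\{\chi(x;e,b_t,c_t):t<\omega\}$ is consistent, because $u$ is good.
2. Some $\theta$ refuting $\chi$ holds of $(e,b'_s,c_t)$ for all $s\le t$. Indeed, (N) gives $\theta$ for $s=t=0$, and indiscernibility of the rows transfers it to all $s\le t$.
3. By (b), there is an automorphism $f_t$ that sends $b_t$ to $b'_t$ and fixes $e$ and all $b_s,b'_s,c_s$ with $s<t$.

For $\eta=(\eta_1,\dots,\eta_t)\in2^{<\omega}$, define
$$g_\eta=f_1^{\eta_1}\circ\dots\circ f_t^{\eta_t},\qquad d_\eta=g_\eta(e,b_t,c_t),$$
where $f^0$ and $g_\varnothing$ are the identity. By (3),
$$\text{if }\nu\preceq\eta\text{ and }|\nu|=s,\text{ then }g_\nu\text{ and }g_\eta\text{ agree on }e,b_s,b'_s,c_s.\tag{$*$}$$
So the labels from the root to $\eta$ are $g_\eta(e,b_s,c_s)$ for $s\le t$. By (1) and compactness, $(d_\eta)$ is a $\chi$-tree.

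Now suppose $\mu0\preceq\eta$, and put $s=|\mu0|\le t=|\eta|$. By $(*)$, the middle component of $d_{\mu1}$ is
$$g_\mu f_s(b_s)=g_{\mu0}(b'_s)=g_\eta(b'_s).$$
The outer components of $d_\eta$ are $g_\eta(e)$ and $g_\eta(c_t)$. Hence, by (2), the pair $(d_{\mu1},d_\eta)$ satisfies
$$\Theta(v,y,z;\,v',y',z'):=\theta(v',y,z').$$
This formula refutes $\chi(x;v,y,z)\wedge\chi(x;v',y',z')$, since that conjunction implies $\chi(x;v',y,z')$. Thus $\chi$ has SOP₁. ∎

The next proposition is needed only for part (A).

**Proposition 3.** *If $\varphi$ has $k$-TP₂, then some $\varphi^N$ has 2-TP₂.*

*Proof.* We induct on $k$, and may assume $k\ge3$. Stretch the array and apply extraction to its sequence of columns. This gives a witness $(a_{i,(j,n)})$ with $|T|^+$ rows, whose columns form an indiscernible sequence indexed lexicographically by $(j,n)\in\omega\times\omega$.

Partition the rows into countably infinite sets $I_\alpha$, for $\alpha<|T|^+$. For each $\alpha$ consider the array of pairs
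$$\big(a_{i,(j,0)},\,a_{i,(j,1)}\big)\qquad(i\in I_\alpha,\ j<\omega).$$
Any $k-1$ pairs from one row have at least $k$ entries, and the original refuting formula holds of the first $k$. So if, for some $\alpha$, all $\varphi^2$-paths through this array are consistent, then $\varphi^2$ has $(k-1)$-TP₂ and induction applies.

Otherwise, for each $\alpha$ there are distinct $i_1,\dots,i_m\in I_\alpha$ and $j_1,\dots,j_m<\omega$ such that, writing
$$b_{\alpha,n}=\big(a_{i_1,(j_1,n)},\dots,a_{i_m,(j_m,n)}\big),$$
the formula $\varphi^m(x,b_{\alpha,0})\wedge\varphi^m(x,b_{\alpha,1})$ is inconsistent. By (N), some $\theta$ refuting $\varphi^{2m}$ holds of $(b_{\alpha,0},b_{\alpha,1})$. For $n<n'$, the map $(j,0)\mapsto(j,n)$, $(j,1)\mapsto(j,n')$ preserves the order of columns. Therefore $(b_{\alpha,n})_{n<\omega}$ is a $\theta$-row.

Infinitely many $\alpha$ have the same $m$ and $\theta$. Their rows witness 2-TP₂ for $\varphi^m$: since the $I_\alpha$ are disjoint, any path through them is part of a path through the original array. ∎

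## 4. The order property

**Proposition 4.** *If $\varphi$ has OP, then either $\varphi$ has IP or $T$ has SOP₃.*

*Proof.* By stretching and extraction, take an indiscernible witness $(a_i,b_i)_{i<\omega}$, with negation $\psi$. For a word $w\in2^n$ put
$$\varphi_w(y;x_0,\dots,x_{n-1})=\bigwedge_{w(i)=1}\varphi(x_i,y)\ \wedge\bigwedge_{w(i)=0}\psi(x_i,y).$$
Call $w$ *consistent* if $\varphi_w(y;a_0,\dots,a_{n-1})$ is consistent. Each word $1^r0^s$ is consistent, as witnessed by $b_r$. By indiscernibility, inserting letters into an inconsistent word leaves it inconsistent.

If all words are consistent, then $\varphi$ has IP by compactness. Otherwise, among the inconsistent words beginning with $1$, choose one with the fewest runs (maximal constant blocks). It has at least three runs. Write it as $uvw$, where $v$ and $w$ are its last two runs. By lengthening one of them, assume $|v|=|w|=m$.

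The word $u$ ends in the letter of $w$. So every word $uw^rv^s$ begins with $1$ and has fewer runs than $uvw$, and is therefore consistent.

Put $e=(a_i)_{i<|u|}$, and cut the remaining $a_i$ into consecutive $m$-tuples $c_0,c_1,\dots$. By compactness,
$$\{\varphi_{uw}(y;e,c_t):t<r\}\cup\{\varphi_{uv}(y;e,c_t):t\ge r\}$$
is consistent for every $r$. On the other hand, $\varphi_{uv}(y;e,c_0)\wedge\varphi_{uw}(y;e,c_1)$ is inconsistent. By (N), a refuting formula holds of $(ec_0,ec_1)$. By indiscernibility it holds of $(ec_s,ec_t)$ for all $s<t$. This is SOP₃, with $\chi_0=\varphi_{uw}$ and $\chi_1=\varphi_{uv}$. ∎

## 5. Proof of the Main Theorem

The implications TP₁ ⇒ SOP₂ ⇒ SOP₁ are immediate from the definitions. Adding dummy variables to the refuting formula gives 2-TP ⇒ $k$-TP and 2-TP₂ ⇒ $k$-TP₂. The following implications are relabellings of a witness, in the notation of §2.

**SOP₂ ⇒ TP₁ and SOP₁ ⇒ 2-TP.** Use the tree $(d_{h(\eta)})_{\eta\in\omega^{<\omega}}$, where
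$$h(j_1,\dots,j_n)=0^{j_1}1\cdots0^{j_n}1.$$
The map $h$ preserves initial segments and incomparability, which gives the first implication. For the second, let $i<j$ and $\mu=h(\eta)0^i$. Then $h(\eta i)=\mu1$ and $\mu0\preceq h(\eta j)$.

**SOP₃ ⇒ SOP₂.** Stretch the witness to $(a_q)_{q\in\mathbb Q}$. Let $[l_\eta,r_\eta]$, for $\eta\in2^{<\omega}$, be the intervals of the middle-thirds Cantor construction. Use the formula $\chi_0(x,y)\wedge\chi_1(x,z)$ and the labels $(a_{l_\eta},a_{r_\eta})$. Along a branch, all left endpoints precede all right endpoints, which gives finite consistency and hence consistency. Incomparable nodes have disjoint intervals, so their labels satisfy the refuting formula $\psi(z,y')\vee\psi(z',y)$.

**$k$-TP₂ ⇒ $k$-TP.** Put $d_\varnothing=a_{0,0}$ and $d_{\eta j}=a_{|\eta|+1,j}$.

**2-TP₂ ⇒ IP.** For $\sigma\in2^\omega$, let $c_\sigma$ realise the path $\sigma$. The pairs $(a_{i,0},a_{i,1})$ and the $c_\sigma$ witness IP for $\chi(y_0y_1,x):=\varphi(x,y_1)$, with negation $\varphi(x,y_0)\wedge\psi(y_0,y_1)$.

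**IP ⇒ OP.** Put $b_j=c_{1^j0^\omega}$.

**SOP₁ ⇒ OP.** Put $a_i=d_{0^{i+1}}$ and $b_j=d_{0^j1}$. For $i<j$ these lie on one branch, and for $i\ge j$ we have $\psi(b_j,a_i)$. So $\exists x\,(\varphi(x,y)\wedge\varphi(x,z))$ has OP, with negation $\psi(z,y)$.

We can now deduce the three parts.

**(A)** By Propositions 2 and 3, a theory with $k$-TP has SOP₁ or 2-TP₂. By the list above, each of these implies both 2-TP and OP. This proves the two remaining arrows, $k$-TP ⇒ 2-TP and 2-TP ⇒ OP.

**(B)** By Proposition 4 and the list above,
$$\mathrm{OP}\Rightarrow(\mathrm{IP}\text{ or }\mathrm{SOP}_3)\Rightarrow(\mathrm{IP}\text{ or }\mathrm{SOP}_1)\Rightarrow\mathrm{OP}.$$

**(C)** Proposition 2 gives one direction, and the list above gives the other.

The reformulations in terms of stability and simplicity follow from the next section. ∎

## 6. Translation to "simple" and "stable"

The statements here are known [DGK, Theorems 3.11, 3.15 and 6.14], and the arguments are the classical ones.

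Let $C\subseteq B$, and write $\operatorname{tp}(c/B)=p(x,B)$. This type *divides* over $C$ if $\bigcup_ip(x,B_i)$ is inconsistent for some $C$-indiscernible sequence $(B_i)_{i<\omega}$ of $C$-conjugates of $B$. The theory is *simple* if, for some $\lambda$, every $\operatorname{tp}(c/B)$ with $c$ finite does not divide over some subset of $B$ of size at most $\lambda$.

**Proposition 5.** *$T$ is simple if and only if it does not have TP.*

*Proof.* A type over $B$ divides over $C$ exactly when it contains some $\varphi(x,b)$ for which there is a $\psi$-row of $C$-conjugates of $b$, with $\psi$ refuting some $\varphi^k$. The forward direction follows from compactness and (N). For the converse, extend each entry of the row to a $C$-conjugate of $B$, then stretch and extract over $C$.

Suppose $T$ has TP, and let $\lambda\ge|T|$. Take $\lambda^+$ rows as in Lemma 1. Let $B$ be their union and let $c$ realise the formulas in (a). Any $C\subseteq B$ of size at most $\lambda$ lies in some $R_{<i}$. Then $R_i$ shows that $\operatorname{tp}(c/B)$ divides over $C$. So $T$ is not simple.

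Conversely, if $T$ is not simple, some $\operatorname{tp}(c/B)$ divides over every subset of $B$ of size at most $|T|$. For $t<|T|^+$, recursively choose $\varphi_t(x,b_t)\in\operatorname{tp}(c/B)$ and a $\psi_t$-row witnessing dividing over $b_{<t}$. Pass to a subsequence of length $\omega$ on which $(\varphi_t,\psi_t)$ has a constant value $(\varphi,\psi)$. Write row $t$ as $(f_{t,j}(b_t))_{j<\omega}$, where each $f_{t,j}$ is an automorphism fixing $b_{<t}$. For $\eta\in\omega^t$ put
$$d_\eta=f_{1,\eta_1}\circ\dots\circ f_{t,\eta_t}(b_t).$$
The labels from the root to $\eta$ are conjugate to $(b_0,\dots,b_t)$, and the children of $\eta$ are conjugate to row $t+1$. So $\varphi$ has TP. ∎

The theory is *stable* if, for some infinite $\lambda$, there are at most $\lambda$ types in each finite tuple of variables over every set of size at most $\lambda$.

**Proposition 6.** *$T$ is stable if and only if it does not have OP.*

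*Proof.* Suppose $T$ has OP. For any infinite $\lambda$ there is a linear order $I$ of size greater than $\lambda$ with a dense subset $I_0$ of size $\lambda$ [TZ, Exercise 8.2.8]. Stretch the witness to $I$. The $a_i$ have distinct types over $\{b_j:j\in I_0\}$, so $T$ is unstable.

Conversely, suppose $T$ is unstable. Take a regular $\mu\ge\beth_{(2^{|T|})^+}$ and put $\lambda=2^{2^\mu}$, so that $\lambda^\mu=\lambda$. There is a set $B$ of size at most $\lambda$ with more than $\lambda$ types over it. Enlarging $B$ in $\mu^+$ steps, we may assume that it realises all types of finite tuples over its subsets of size at most $\mu$.

Say that $\operatorname{tp}(c/B)$ *splits* over $C\subseteq B$ if $cb\not\equiv cb'$ for some finite tuples $b\equiv_Cb'$ from $B$. A type that does not split over $C$ is determined by $C$ and the map $\operatorname{tp}(b/C)\mapsto\operatorname{tp}(cb)$. For $|C|\le\mu$, this leaves at most $\lambda^\mu\cdot2^{2^\mu}=\lambda$ possibilities. Hence some $\operatorname{tp}(c/B)$ splits over every $C\subseteq B$ of size at most $\mu$.

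For $i<\mu$, recursively choose $z_i=(b_i,b'_i,c_i)$ in $B$ with
$$b_i\equiv_{z_{<i}}b'_i,\qquad cb_i\not\equiv cb'_i,\qquad c_i\equiv_{z_{<i}b_ib'_i}c.$$
For $i<j$ we have $c_ib_j\equiv c_ib'_j$ but $c_jb_i\not\equiv c_jb'_i$. Pass to $\mu$ indices on which the $b_i$ have the same length and sorts, and extract. This gives an indiscernible sequence $(z_i)_{i<\omega}$ with $z_0z_1\not\equiv z_1z_0$.

By (N), there are a formula $\varphi$ and a negation $\psi$ of it with $\varphi(z_0,z_1)$ and $\psi(z_1,z_0)$. The sequences $(z_{2i+1})_{i<\omega}$ and $(z_{2j})_{j<\omega}$ witness OP. ∎
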